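\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\tnorm}[1]{\vert\!\vert\!\vert #1 \vert\!\vert\!\vert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Singularities of 3d Dirac-Klein-Gordon]{Bubbling and the exclusion of type I blow-up for the Dirac-Klein-Gordon system in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41; 35L71; 35B44}

\begin{document}

\begin{abstract}
The Dirac-Klein-Gordon system is globally regular in 2d. In 3d it is charge critical, its energy has no sign, and the large data problem is open. We describe the possible singularities in 3d, for arbitrary masses and smooth data, without assuming smallness, symmetry or a bound on a critical norm. We first prove that there is no blow-up at the self-similar rate: the scalar field times the Lorentzian distance to a singular point is unbounded in the backward light cone. We then prove that at every singular point a sequence of boosted rescalings converges to a nonzero solution of the massless system, with finite charge, bounded scalar field and no incoming radiation. Unless the concentration is ultrarelativistic, this solution is eternal and has no outgoing Dirac radiation either. Global regularity is thereby reduced to a Liouville theorem, which we do not prove.
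\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

The Dirac-Klein-Gordon system (DKG) models the Yukawa interaction of a spinor $\psi\colon\R^{1+3}\to\C^4$ with a scalar field $\phi\colon\R^{1+3}\to\R$. With $\square=\partial_t^2-\Delta$ and masses $M,m\in\R$, it is
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
(-i\alpha^\mu\partial_\mu+M\beta)\psi&=\phi\beta\psi,\\
(\square+m^2)\phi&=\ip{\beta\psi}{\psi}.
\end{aligned}
\right.
\end{equation}
Here $\alpha^0=I$ and, in terms of the Pauli matrices,
$$
\alpha^j=\begin{pmatrix}0&\sigma^j\\ \sigma^j&0\end{pmatrix},
\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
$$
The charge $Q=\norm{\psi(t)}_{L^2}^2$ is conserved. The energy is conserved too, but it is unbounded from below.

The basic problem for DKG, as for the Maxwell-Dirac system, is whether large smooth solutions stay smooth. In 1d this goes back to Chadam \cite{Chadam}. In 2d it was proved for DKG by Gr\"unrock and Pecher \cite{GP}, and for Maxwell-Dirac by D'Ancona and Selberg \cite{DS}. Both proofs iterate a local theorem in the charge class, and both depend on the charge being subcritical.

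In 3d the charge is invariant under the scaling of the massless system. D'Ancona, Foschi and Selberg \cite{DFS} found the null structure of DKG and proved local well-posedness arbitrarily close to the critical regularity. For small data there is a global theory; see \cite{BH,Wang,CH1,Borges}. For large data, global solutions are known in special classes, for instance on and near the Majorana subspace \cite{CG,CH3}. The closest earlier work on general large solutions is that of Candy and Herr \cite{CH2}. They show that a spacetime $L^4$ norm controls solutions which are assumed bounded in a subcritical Sobolev space, or in the critical one with some angular regularity. See \cite{Borges} for a recent account. We know of no earlier result which rules out self-similar blow-up, or which extracts a limit profile from an arbitrary singularity.

We do both here. The results are modelled on the bubbling theorems for wave maps of Struwe \cite{Struwe} and of Sterbenz and Tataru \cite{ST}, but two features of DKG call for a different proof:
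\begin{enumerate}
\item There is no positive energy and no Morawetz inequality. The charge does not control the critical Sobolev norm of $\phi$.
\item The charge is Lorentz invariant, so it does not prevent a bubble from moving at a speed which tends to the speed of light.
\end{enumerate}
We therefore work in physical space, with estimates that are Lorentz invariant. The main one is a pointwise inequality without loss of derivatives. Up to terms controlled by the data, it says that
\begin{equation}\label{Heuristic}
\abs{\phi(x)}\lesssim Q\Bigl(\sum_{\lambda\ \mathrm{dyadic}}\lambda^{-1/2}a(\lambda)\Bigr)^2,
\end{equation}
where $a(\lambda)$ is the largest $L^2$ norm of $\phi$ on a piece of light cone which lies in the past of $x$ and has size $\lambda$ in some Lorentz frame. If $\abs{\phi}\le H$ in the past of $x$, then $a(\lambda)\lesssim H\lambda$, while the charge bounds $a(\lambda)$ up to a logarithm of $H\lambda$. Hence $\abs{\phi(x)}$ can only reach the value $H$ if $a(\lambda)\gtrsim1$ for some $\lambda\sim1/H$. This locates a bubble and its rest frame. If the blow-up had the self-similar rate, the bubble would be confined to a backward light cone, and we exclude that by a Carleman estimate.

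Several ideas come from elsewhere. Pointwise bounds from fluxes through light cones go back to Eardley and Moncrief \cite{EM}. The identity behind \eqref{Heuristic} is a retarded version of the star-triangle relation of Euclidean Yukawa theory; see \cite{Mitra}. Unique continuation was used to rule out self-similar blow-up by Kenig and Merle \cite{KM}; see also \cite{LRY}. Lemma \ref{UC} below is a version for the Dirac operator, with a bounded potential, of the uniqueness across two intersecting null hypersurfaces studied in \cite{IK,Lerner}.

\emph{Some notation:} We write $x=(t,\mathbf x)$ and $x\cdot y=x^0y^0-\mathbf x\cdot\mathbf y$. The Lorentzian length of a causal vector is $[v]=(v\cdot v)^{1/2}$. The open and closed backward cones with vertex $x$ are $I^-(x)$ and $J^-(x)$. A set is a \emph{past set} if it contains $J^-(x)$ whenever it contains $x$. The boundary $C_x$ of $J^-(x)$ consists of the points
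$$
x-r\ell(\omega),\qquad \ell(\omega)=(1,-\omega),\quad r\ge0,\quad\omega\in\mathbb S^2,
$$
and carries the Lorentz invariant measure $dm_x=r\,dr\,d\omega$. The retarded solution operator is
$$
\square^{-1}F(x)=\frac1{4\pi}\int F\,dm_x.
$$
Functions given for $t\ge0$ are extended by zero to $t<0$. We set
$$
\D=\alpha^\mu\partial_\mu,\qquad \Pi_\pm=\Pi_\pm(\omega)=\tfrac12(I\pm\alpha\cdot\omega).
$$
Note that $\beta\Pi_\pm=\Pi_\mp\beta$. Dyadic numbers are integer powers of $2$. As usual, $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$.

\section{Main results}\label{Main}

\subsection{Singular points}
Take data $\psi(0),\phi(0),\partial_t\phi(0)$ in $\bigcap_kH^k(\R^3)$, and let $(\psi,\phi)$ be the smooth solution of \eqref{DKG} on its maximal interval $[0,T)$. We assume throughout that $T<\infty$. Set
$$
V=\phi-M,\qquad\rho=\ip{\beta\psi}{\psi}.
$$
The retarded fundamental solutions of $\square+m^2$ and $\square$ differ by a bounded function, and $\norm{\rho(t)}_{L^1}\le Q$. Therefore
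\begin{equation}\label{Reduced}
\D\psi=iV\beta\psi,\qquad V=\square^{-1}\rho+V_0,\qquad\abs{V_0}\le C_0,
\end{equation}
where $C_0$ depends on the data, the masses and $T$.

We call $x_*=(T,\mathbf x_*)$ a \emph{singular point} if $\phi$ is unbounded in every neighbourhood of $x_*$. Given $x_*$, define
$$
\Cone=J^-(x_*)\cap\{0\le t<T\},\qquad
\sigma(x)=[x_*-x]=\bigl((T-t)^2-\abs{\mathbf x-\mathbf x_*}^2\bigr)^{1/2}.
$$
The parts of $\Cone$ where $t=0$ and where $\sigma=0$ are its \emph{base} and its \emph{mantle}. Our starting point is the following criterion.

\begin{theorem}\label{Criterion}
There is at least one singular point. For each singular point, $\phi$ is unbounded on $\Cone$.
\end{theorem}

\subsection{Exclusion of type I blow-up}
We use the term \emph{type I} as in geometric flows, for blow-up at the rate dictated by scaling.

\begin{theorem}\label{TypeI}
At every singular point,
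$$
\sup_{\Cone}\sigma\abs{\phi}=\infty.
$$
In particular,
$$
\limsup_{t\to T}\,(T-t)\norm{\phi(t)}_{L^\infty}=\limsup_{t\to T}\,(T-t)^{3/2}\norm{\psi(t)}_{L^\infty}=\infty.
$$
\end{theorem}

The last line follows from the first because $\sigma\le T-t$, and because $\abs{\rho}\lesssim(T-t)^{-3}$ implies $\abs{\square^{-1}\rho}\lesssim(T-t)^{-1}$. The bound $\abs\phi\lesssim1/\sigma$ which the theorem excludes is Lorentz invariant, and near the mantle it is much weaker than $\abs\phi\lesssim1/(T-t)$. It would allow a bubble which accelerates towards the speed of light while it shrinks.

\subsection{Bubbling}
A \emph{similarity} is a map $S(z)=y+\lambda\Lambda z$ with $\lambda>0$ and $\Lambda$ a proper orthochronous Lorentz transformation. The rescaled fields are
$$
\lambda\, V\circ S,\qquad \lambda^{3/2}\mathsf L^{-1}\psi\circ S,
$$
where $\mathsf L$ represents $\Lambda$ on spinors. The first two equations in \eqref{Reduced} are covariant under rescaling, with $C_0$ replaced by $\lambda C_0$. The flux of charge through corresponding hypersurfaces is unchanged. For a sequence $S_n$ we denote the rescaled fields by $\psi_n,V_n,\rho_n$.

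A \emph{bubble} on an open past set $\Omega$ is a pair $(\psi_\infty,\phi_\infty)$ such that $\psi_\infty\neq0$, the charge of $\psi_\infty$ on the time slices of $\Omega$ is at most $Q$, the field $\phi_\infty$ is bounded, and
\begin{equation}\label{Massless}
\D\psi_\infty=i\phi_\infty\beta\psi_\infty,\qquad
\phi_\infty=\square^{-1}\ip{\beta\psi_\infty}{\psi_\infty}\qquad\text{in $\Omega$}.
\end{equation}
The integral is taken over the whole backward cone and must converge absolutely almost everywhere. So a bubble solves massless DKG with no incoming scalar radiation. We say that $(\psi_n,V_n)$ \emph{converges} to the bubble if $\psi_n\rightharpoonup\psi_\infty$ in $L^2_{\mathrm{loc}}(\Omega)$ and $V_n\to\phi_\infty$ in $L^1_{\mathrm{loc}}(\Omega)$.

\begin{theorem}\label{Bubbling}
At every singular point there are similarities $S_n(z)=y_n+\lambda_n\Lambda_nz$, with $y_n\in\Cone$, $y_n\to x_*$ and $\lambda_n/\sigma(y_n)\to0$, such that $(\psi_n,V_n)$ converges to a bubble on a set $\Omega$. One of the following holds:
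\begin{enumerate}
\item[(a)] $\Omega=\R^{1+3}$, and $\ip{\psi_\infty(t)}{\xi(t)}_{L^2}\to0$ as $t\to\pm\infty$ for every $L^2$ solution of $\D\xi=0$.
\item[(b)] $\Omega$ is the past of a null hyperplane, and the Lorentz factor between the frame $\Lambda_n$ and the line from $y_n$ to $x_*$ tends to infinity. Moreover, $\ip{\psi_\infty(t)}{\xi(t)}_{L^2}\to0$ as $t\to-\infty$ for every smooth solution of $\D\xi=0$ whose data at some time have compact support in $\Omega$.
\end{enumerate}
\end{theorem}

Thus global regularity holds for 3d DKG, for all masses and all smooth data, unless the massless system has a solution as in (a) or (b). We do not rule these out, so the global regularity problem remains open. In contrast with wave maps, the bubble in (a) cannot be static (Lemma \ref{Static}).

\subsection{The concentration theorem}
Theorems \ref{TypeI} and \ref{Bubbling} both rest on the next result, which attaches a bubble to any sequence of record values of $V$.

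\begin{theorem}\label{Concentration}
Suppose $x_n\in\Cone$, $H_n=\abs{V(x_n)}\to\infty$ and $\abs V\le H_n$ on $J^-(x_n)$. Then for large $n$ there are similarities $S_n(z)=y_n+H_n^{-1}\Lambda_nz$, with $y_n\in J^-(x_n)$, having the following properties.
\begin{enumerate}
\item[(i)] $S_n(z)\to x_*$ locally uniformly in $z$.
\item[(ii)] For some $c,L>0$ independent of $n$,
$$
m_0\bigl\{z\in C_0: L^{-1}\le r\le L,\ \abs{V_n(z)}\ge c\bigr\}\ge c.
$$
\item[(iii)] Let $\Omega\supset I^-(0)$ be an open past set, each compact subset of which lies in $S_n^{-1}\Cone\cap\{\abs{V_n}\le2\}$ for large $n$. Then a subsequence of $(\psi_n,V_n)$ converges to a bubble on $\Omega$.
\end{enumerate}
These properties also hold along any subsequence.
\end{theorem}

In the next section we deduce Theorems \ref{TypeI} and \ref{Bubbling}, apart from the statements about radiation, which are proved in section \ref{Radiation}. Section \ref{Prelim} contains the a priori estimates, and section \ref{Bilinear} the bilinear estimate. Theorems \ref{Criterion} and \ref{Concentration} are proved in sections \ref{Scalar} and \ref{ConcProof}, and the unique continuation lemma in section \ref{UCProof}.

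\section{From concentration to the main theorems}\label{Deduction}

Introduce the null coordinates $s=z^0+z^3$, $w=z^0-z^3$ and $z'=(z^1,z^2)$. Write $\psi_\pm=\frac12(I\pm\alpha^3)\psi$ and $D=\alpha^1\partial_1+\alpha^2\partial_2$. The equation $\D\psi=iV\beta\psi$ becomes
\begin{equation}\label{NullDirac}
2\partial_s\psi_++D\psi_-=iV\beta\psi_-,\qquad
2\partial_w\psi_-+D\psi_+=iV\beta\psi_+.
\end{equation}

\begin{lemma}\label{UC}
Let $s_1>0$, and let $\psi$ be a distributional solution of \eqref{NullDirac} in $\{s<s_1\}$, with $V\in L^\infty$. If $e^w\psi\in L^2(\{s<s_1\})$ and $\psi=0$ for $s<0$, then $\psi=0$.
\end{lemma}

We also use the following remark. The flux of charge through the mantle of $\Cone$ is a positive measure of mass at most $Q$. Hence
\begin{equation}\label{Flux}
\text{the flux through the mantle for $T-\varepsilon<t<T$ tends to $0$ as $\varepsilon\to0$.}
\end{equation}

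\subsection{Proof of Theorem \ref{TypeI}: the choice of bubble}
Suppose that $\sigma\abs V\le A$ on $\Cone$. By Theorem \ref{Criterion}, $V$ is unbounded on $\Cone$. If $(T-t)\abs V$ is bounded on $\Cone$, let $x_n$ maximize $\abs V$ over $\Cone\cap\{t\le T-1/n\}$. Otherwise let $x_n$ maximize $(T-t)\abs V$ over that set. Let $t_n$ be the time of $x_n$. In both cases $H_n=\abs{V(x_n)}\to\infty$ and
\begin{equation}\label{Records}
\abs V\le H_n,\qquad (T-t)\abs V\lesssim1+(T-t_n)H_n\qquad\text{on $\Cone\cap\{t\le t_n\}$}.
\end{equation}
Let $S_n$ be given by Theorem \ref{Concentration}, and set $p_n=S_n^{-1}x_*$. This is a future causal vector.

We claim that $p_n$ is bounded. The hypothesis is invariant, so $[p_n-z]\abs{V_n(z)}\le A$. For $z=-r\ell(\omega)$ in the set in (ii), this gives
$$
(A/c)^2\ge[p_n-z]^2\ge2r\,p_n\cdot\ell(\omega)\ge L^{-1}p_n^0(1+\omega_n\cdot\omega),
$$
where $\omega_n$ is a unit vector in the direction of $\mathbf p_n$. These $\omega$ fill a set of area $\gtrsim1$, so $1+\omega_n\cdot\omega\gtrsim1$ for one of them. This proves the claim.

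We may assume that $p_n$ converges. Translate the coordinate $z$ so that $S_n(0)=x_*$. After composing $\Lambda_n$ with a rotation, we have
$$
t(S_nz)-T=d_n\,e_n(z),\qquad e_n(z)=z^0+v_nz^3=\tfrac12(1+v_n)s+\tfrac12(1-v_n)w,
$$
where $0\le v_n<1$ and $d_nH_n=(1-v_n^2)^{-1/2}\ge1$. The numbers $\tau_n=(T-t(y_n))/d_n$ are bounded by the claim. Since $t(y_n)\le t_n$, the right side of the second inequality in \eqref{Records} is $\lesssim d_nH_n$. Also $\abs{e_n}\ge\abs s/2$ on $J^-(0)$. Therefore
\begin{equation}\label{VnBound}
\abs{V_n}\le1,\qquad\abs{V_n}\lesssim\abs{e_n}^{-1}\lesssim\abs s^{-1}\qquad\text{on $S_n^{-1}\Cone\cap\{e_n\le-\tau_n\}$}.
\end{equation}
Pass to a subsequence along which the rotations converge, $v_n\to v$ and $\tau_n\to\tau$. By (iii) we obtain a bubble $(\psi_\infty,\phi_\infty)$ on
$$
\Omega=I^-(0)\cap\{z^0+vz^3<-\tau\}.
$$

Fix $s_0>2\tau/(1+v)$. Then \eqref{VnBound} holds on $S_n^{-1}\Cone\cap\{s\le-s_0\}$ for large $n$. In the next subsection we show that
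\begin{equation}\label{Vanishing}
\psi_\infty=0\qquad\text{in $I^-(0)\cap\{s<-s_0\}$}.
\end{equation}
This is a contradiction. If $v=1$, these sets exhaust $\Omega$. If $v<1$, then $\abs{e_n(z)}\sim\abs{z^0}$ on $J^-(0)$, so for large $s_0$ the same proof applies with any spatial direction in place of the $z^3$ axis. Then $\psi_\infty=0$ for $z^0<-s_0$. Since $\phi_\infty$ is bounded, uniqueness in backward cones gives $\psi_\infty=0$ in $\Omega$.

\subsection{Proof of Theorem \ref{TypeI}: the bubble is supported in a wedge}
The conformal map
$$
\tilde s=-1/s,\qquad X=-z'/s,\qquad\tilde w=w-\abs{z'}^2/s=(z\cdot z)/s
$$
sends $I^-(0)\cap\{s<-s_0\}$ onto the wedge $\{0<\tilde s<1/s_0,\ \tilde w<0\}$. Put $\mathsf X=X^1\alpha^1+X^2\alpha^2$. For a solution of \eqref{NullDirac}, define
$$
\Psi_+=\tilde s^{-1}\psi_+,\qquad\Psi_-=\tilde s^{-2}(\psi_-+\mathsf X\psi_+),\qquad\tilde V=\tilde s^{-1}V.
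$$
Then $(\Psi,\tilde V)$ solves \eqref{NullDirac} in the new coordinates. To check this, substitute
$$
\partial_w=\partial_{\tilde w},\qquad D=\tilde sD_X+2\mathsf X\partial_{\tilde w},\qquad
\partial_s=\tilde s^2\partial_{\tilde s}+\tilde sX\cdot\nabla_X+\abs X^2\partial_{\tilde w},
$$
first in the second equation and then in the first, and use $D_X\mathsf X+\mathsf XD_X=2X\cdot\nabla_X+2$. The same formulas and the Jacobian $\tilde s^{-4}$ show that fluxes of charge are preserved.

Let $\Psi_n,\tilde V_n$ be the transforms of $\psi_n,V_n$ on $S_n^{-1}\Cone\cap\{s<-s_0\}$, extended by zero to the half-space $\{\tilde s<1/s_0\}$. By \eqref{VnBound}, the $\tilde V_n$ are uniformly bounded. The fluxes through the level sets of $\tilde s$ and $\tilde w$ are at most $Q$, that is,
$$
\sup_{\tilde s}\int\abs{\Psi_{n,+}}^2d\tilde w\,dX+\sup_{\tilde w}\int\abs{\Psi_{n,-}}^2d\tilde s\,dX\lesssim Q.
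$$
So $e^{\tilde w}\Psi_n$ is bounded in $L^2$. It converges weakly to $e^{\tilde w}\Psi_\infty$, where $\Psi_\infty$ is the transform of $\psi_\infty$, extended by zero. Along a subsequence, $\tilde V_n$ converges almost everywhere to a bounded function $\tilde V_\infty$.

We show that $(\Psi_\infty,\tilde V_\infty)$ solves \eqref{NullDirac} in the whole half-space. Test the equation for $\Psi_n$ against $\zeta\in C_c^\infty(\{\tilde s<1/s_0\})$. The volume terms converge, and there are boundary terms on the images of the base and the mantle. These surfaces are achronal. By Cauchy-Schwarz, the term from any part of them is bounded by the geometric mean of the fluxes of $\Psi_n$ and of $\zeta$ through that part. Both fluxes are uniformly bounded, so it suffices that one of them is small.

On the base, $\abs{e_n}=T/d_n$. On its intersection with $\supp\zeta$ we therefore have
$$
\sigma(S_nz)^2=H_n^{-2}s\tilde w\lesssim H_n^{-2}\abs{e_n(z)}\le T/H_n.
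$$
The charge of $\psi(0)$ in this layer tends to zero. On the mantle, $\tilde w=0$. The flux of $\zeta$ through the part $0<\tilde s<\varepsilon$ is $O(\varepsilon)$. The part of $\supp\zeta$ with $\tilde s\ge\varepsilon$ is bounded in the coordinate $z$, so the flux of $\Psi_n$ through it tends to zero, by (i) and \eqref{Flux}.

Thus the boundary terms vanish in the limit. Lemma \ref{UC} gives $\Psi_\infty=0$, which is \eqref{Vanishing}. This proves Theorem \ref{TypeI}.

\subsection{Construction of the bubble in Theorem \ref{Bubbling}}\label{Construction}
We choose points as for a type II singularity of a geometric flow \cite{Hamilton}, with $\sigma$ in place of $T-t$. Let $A_n$ be the maximum of $(\sigma-1/n)\abs V$ over the compact set $\Cone\cap\{\sigma\ge1/n\}$. Let it be attained at $x_n$, and put $H_n=\abs{V(x_n)}$. By Theorem \ref{TypeI}, $A_n\to\infty$, and hence $H_n\to\infty$. Since $\sigma$ increases towards the past, $\abs V\le H_n$ on $J^-(x_n)$. Moreover,
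$$
\abs V\le2H_n\qquad\text{where}\qquad H_n\sigma>q_n\equiv H_n\sigma(x_n)-A_n/2.
$$

Let $S_n$ be given by Theorem \ref{Concentration}, and put $\lambda_n=1/H_n$ and $p_n=S_n^{-1}x_*$. Then
$$
[p_n]=H_n\sigma(y_n)\ge q_n+A_n/2\ge A_n.
$$
In particular, $\lambda_n/\sigma(y_n)\to0$ and $p_n^0\to\infty$. For bounded $z$ and large $n$, the condition $H_n\sigma(S_nz)>q_n$ reads
$$
\frac{2p_n\cdot z-z\cdot z}{2p_n^0}<k_n\equiv\frac{[p_n]^2-q_n^2}{2p_n^0},
\qquad\text{and}\qquad k_n\ge\frac{A_n[p_n]}{4p_n^0}.
$$
Along a subsequence, $p_n/p_n^0\to e$ and $k_n\to k\in[0,\infty]$. Then (iii) gives a bubble on $\Omega=\{e\cdot z<k\}$.

If $k=\infty$, then $\Omega=\R^{1+3}$. If $k<\infty$, the Lorentz factor $p_n^0/[p_n]$ tends to infinity and $e$ is null. These are the cases (a) and (b).

\section{Preliminaries}\label{Prelim}

\subsection{Flow lines}
Let $\chi$ be a smooth $L^2$ solution of $\D\chi=iV\beta\chi$. Its current $j^\mu=\ip{\alpha^\mu\chi}{\chi}$ is divergence free and future causal. We apply the superposition principle \cite[Theorem 8.2.1]{AGS} on an arbitrary compact subinterval of $[0,T)$. It gives a measure $\mu$ of mass $\norm{\chi(0)}_{L^2}^2$ on Lipschitz causal curves $\gamma(t)=(t,\mathbf x(t))$, with $\dot\gamma=j/j^0$ almost everywhere, such that
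\begin{equation}\label{Super}
\int Fj\,dx=\iint F(\gamma)\dot\gamma\,dt\,d\mu(\gamma).
\end{equation}
We call these curves flow lines.

The flux density through $C_y$ is $2\abs{r\Pi_+\chi}^2dr\,d\omega$. The function $t+\abs{\mathbf x-\mathbf y}$ is nondecreasing along flow lines. Contracting \eqref{Super} with the gradient of an approximate step function of it, we get
\begin{equation}\label{ConeFlux}
2\int_B\abs{r\Pi_+\chi}^2dr\,d\omega=\mu\{\gamma:\text{$\gamma$ first meets $C_y$ in $B$}\}
\end{equation}
for Borel sets $B\subset C_y\cap\{t>0\}$ not containing $y$.

Now take $\chi=\psi$. For every $\omega$ we have $\rho=2\re\ip{\beta\Pi_-\psi}{\Pi_+\psi}$. This is the null structure of \cite{DFS} in physical space. Choosing $\omega$ parallel to the spatial part of $j$ gives $\abs\rho\le[j]$. Hence, with $\tau$ denoting proper time,
\begin{equation}\label{Proper}
\int F\abs\rho\,dx\le\iint_\gamma F\,d\tau\,d\mu(\gamma)\qquad(F\ge0).
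\end{equation}
This inequality is invariant under similarities.

If $u$ is a future unit timelike vector, then $\delta(\omega)=u^0\pm\mathbf u\cdot\omega$ satisfies
\begin{equation}\label{Doppler}
\delta\ge\frac1{2u^0},\qquad\delta\ge u^0\vartheta,
\end{equation}
where $\vartheta=\frac12(1\pm\omega\cdot\mathbf u/\abs{\mathbf u})$ is uniformly distributed in $[0,1]$. If $\mathbf u=0$, any direction may be used.

\subsection{Two successive cones}
For $z\in I^-(x)$, let $\Sigma(x,z)$ be the intersection of $C_x$ with the forward light cone of $z$. It is a round sphere in the rest frame of $v=x-z$, and $\avg$ denotes the uniform average in that frame. Computing there, one finds
\begin{equation}\label{TwoCones}
\iint F(y,z)\,dm_y(z)\,dm_x(y)=2\pi\int_{I^-(x)}\avg_{y\in\Sigma(x,z)}F(y,z)\,dz.
\end{equation}
In any frame, $x^0-y^0$ and $y^0-z^0$ are affine functions on this sphere. So each is uniformly distributed in $[v_-,v_+]$, where $v_\pm=\frac12(v^0\pm\abs{\mathbf v})$.

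\subsection{A priori estimates}
Let $Q_x$ be the charge of $\psi(0)$ in $J^-(x)$, and set $\Phi=\square^{-1}\abs\rho$. The following estimates use only \eqref{Proper}. They therefore hold also for the rescaled fields, wherever these are defined.

\begin{lemma}\label{Apriori}
For Borel sets $E\subset C_x$, for $R\ge4L$, and for balls $B_R\subset\R^{1+3}$ of any radius $R$, respectively, we have
\begin{gather}
\label{Weak}
\int_E\Phi\,dm_x\lesssim Q_x\,m_x(E)^{1/2},\\
\label{Far}
\int_{r\le L}\square^{-1}\bigl(1_{t<x^0-R}\abs\rho\bigr)\,dm_x\lesssim QL^{3/2}R^{-1/2},\\
\label{Lp}
\norm\Phi_{L^{5/2}(B_R)}\lesssim QR^{3/5}.
\end{gather}
\end{lemma}

\begin{proof}
Let $p(z)=\avg_{\Sigma(x,z)}1_E$. By \eqref{TwoCones} and \eqref{Proper}, the bound \eqref{Weak} follows if
$$
\int_\gamma p\,d\tau\lesssim m_x(E)^{1/2}
$$
for every causal curve $\gamma$ in $I^-(x)$. Put $v=x-\gamma$ and $\varsigma=[v]$. The sphere $\Sigma(x,\gamma)$ meets the generator $\omega$ of $C_x$ at $r=\varsigma^2/(2v\cdot\ell(\omega))$. This is nonincreasing along $\gamma$, so the spheres sweep $C_x$ at most once. In the rest frame of $v$ we have $r=\varsigma/2$ and $\abs{dr}=\frac12\delta\,d\tau$, with $\delta$ as in \eqref{Doppler} and $u$ the four-velocity of $\gamma$. Since $\delta^2\ge\vartheta/2$,
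$$
m_x(E)\gtrsim\int\varsigma\,\avg(1_E\delta)\,d\tau\gtrsim\int\varsigma\,p^{3/2}\,d\tau.
$$
Also $\varsigma$ is monotone and $d\tau\le\abs{d\varsigma}$. By H\"older's inequality, for any $\varsigma_0>0$,
$$
\int p\,d\tau\le\varsigma_0+\Bigl(\int\varsigma p^{3/2}d\tau\Bigr)^{2/3}\Bigl(\int_{\varsigma_0}^\infty\frac{d\varsigma}{\varsigma^2}\Bigr)^{1/3}
\lesssim\varsigma_0+m_x(E)^{2/3}\varsigma_0^{-1/3}.
$$
Take $\varsigma_0=m_x(E)^{1/2}$.

For \eqref{Far}, take $E=\{r\le L\}$ and $v^0\ge R$. Then $p=0$ unless $v_-\le L$, and in that case $p\lesssim L/v^0$. Both $v_+$ and $v_-$ are nonincreasing along $\gamma$, and $d\tau^2\le4\,dv_+dv_-$. So the arc on which $v_-\le L$ and $v^0\sim R'$ has proper length $\lesssim(LR')^{1/2}$. Now sum over dyadic $R'\gtrsim R$.

For \eqref{Lp} we may rescale to the unit ball at the origin. Let $F\ge0$ be supported there. By duality and \eqref{Proper}, it suffices to bound
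$$
\int_\gamma\iint F\bigl(\gamma+r(1,\omega)\bigr)\,r\,dr\,d\omega\,d\tau
$$
by $\norm F_{L^{5/3}}$. Over the set where $\dot\gamma$ is timelike, the map $(\tau,r,\omega)\mapsto\gamma+r(1,\omega)$ is injective and has Jacobian $r^2\delta$. By H\"older's inequality we need only bound $\int r^{-1/2}\delta^{-3/2}dr\,d\omega\,d\tau$ over the preimage of the ball.

By \eqref{Doppler}, $\delta^{3/2}\gtrsim\vartheta^{1/4}/u^0$, so $\delta^{-3/2}d\tau\lesssim\vartheta^{-1/4}dt$. The times $\abs t\le2$ contribute $O(1)$. For $t<-2$, the variable $r$ is within distance $1$ of $\abs t$, and $\omega$ lies in a set of area $O(t^{-2})$. The integral in $(r,\omega)$ is then $O(\abs t^{-1/2}\abs t^{-3/2})$, which is integrable in $t$.
\end{proof}

\section{The bilinear estimate}\label{Bilinear}

\subsection{An identity on the cone}
Let $K=I+\sum_j\operatorname{diag}(\sigma^j,\sigma^j)L_j$, where the $L_j$ are the components of $-i\mathbf x\times\nabla$. We recall from \cite[Section 4.6]{Thaller} that, in polar coordinates,
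$$
\alpha\cdot\nabla=(\alpha\cdot\omega)\Bigl(\partial_r+\frac{I-K}r\Bigr).
$$
The operator $K$ commutes with $\beta$ and anticommutes with $\alpha\cdot\omega$. It is a self-adjoint elliptic operator of order one on $\mathbb S^2$, with spectrum $\mathbb Z\setminus\{0\}$. So $K^{-1}$ has order $-1$, and its kernel is $O(\abs{\omega-\omega'}^{-1})$. We write $(\cdot,\cdot)$ for the real inner product of $L^2(\mathbb S^2;\C^4)$.

In this section $\psi$ is an arbitrary smooth spinor, and $h=\D\psi$. Fix $x=(t,\mathbf x)$. On $C_x$ define
\begin{equation}\label{ConeFields}
\begin{gathered}
f_x=r\Pi_+\psi,\qquad b_x=r\Pi_-\psi,\qquad k_x=r\Pi_-h,\\
g_x(r,\omega)=\int_0^rf_x(r',\omega)\frac{dr'}{r'},\qquad G_x(r,\omega)=\int_0^rk_x(r',\omega)\,dr'.
\end{gathered}
\end{equation}
A bar denotes the value at $r=t$, where the cone meets the initial plane.

\begin{lemma}\label{Identity}
We have $Kg_x=b_x+G_x$, and
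\begin{equation}\label{StarTriangle}
4\pi\,\square^{-1}\ip{\beta\psi}{\psi}(x)=\bigl(\beta(\bar b_x+\bar G_x),\bar g_x\bigr)-2\int_0^t\bigl(\beta k_x(r),\bar g_x-g_x(r)\bigr)\,dr.
\end{equation}
Moreover, with $y=x-r\ell(\omega)$,
\begin{equation}\label{SecondCone}
\bar g_x(\omega)-g_x(r,\omega)=\bar g_y(\omega)=K^{-1}(\bar b_y+\bar G_y)(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(\mathbf z)=\psi(t-\abs{\mathbf z},\mathbf x+\mathbf z)$. Then $h=2\Pi_+\partial_t\psi+\alpha\cdot\nabla\Psi$ on $C_x$. Applying $r\Pi_-$ gives $k_x=-\partial_rb_x+Kf_x/r$. The first assertion follows by integration.

Since $\beta K$ is self-adjoint, the left side of \eqref{StarTriangle} equals
$$
2\int_0^t(\beta b_x,\partial_rg_x)\,dr=(\beta K\bar g_x,\bar g_x)-2\int_0^t(\beta G_x,\partial_rg_x)\,dr.
$$
An integration by parts gives \eqref{StarTriangle}. Finally, the first two expressions in \eqref{SecondCone} are both the integral of $\Pi_+(\omega)\psi$ along the null ray from $y$ to the initial plane.
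\end{proof}

Thus $\square^{-1}\ip{\beta\psi}{\psi}$ is a quadratic form in $h$ and the data, and no derivative falls on either.

\subsection{Statement of the estimate}
A \emph{box} with vertex $y$ is a set
$$
B=\{y-r\ell(\omega):R\le r<2R,\ \abs{\omega-\omega_0}\le\theta\},
$$
where $R$ and $\theta\le2$ are dyadic. Its \emph{size} is $\lambda=R\theta$, so that $m_y(B)\sim\lambda^2$. Given $x$ and a function $W$, let $a_W(\lambda)$ be the supremum of $\norm W_{L^2(B,m_y)}$ over all boxes of size $\lambda$ with vertex $y\in J^-(x)$. Set
$$
\A_x(W)=\sum_{\lambda\ \mathrm{dyadic}}\lambda^{-1/2}a_W(\lambda).
$$
For a spinor $\chi$, set
$$
\tnorm\chi=\norm{\chi(0)}_{L^2}+\int_0^t\norm{(\D-iV\beta)\chi(t')}_{L^2}\,dt',
$$
where the $L^2$ norms are taken over the time slices of $J^-(x)$.

\begin{theorem}\label{BilinearThm}
For $j=1,2$, suppose that $\D\psi_j$ is a finite sum of terms $W\beta\chi$, with $W$ scalar and all functions smooth. Put
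$$
N_j=T\norm{\psi_j(0)}_{L^\infty}+\sum\A_x(W)\tnorm\chi.
$$
Then $\abs{\square^{-1}\re\ip{\beta\psi_1}{\psi_2}(x)}\lesssim N_1N_2$.
\end{theorem}

We polarize Lemma \ref{Identity} and insert the bound for the kernel of $K^{-1}$. If $h_j=W_j\beta\chi_j$, then $\abs{k^j_y}=\abs{W_j}\abs{r\Pi_+\chi_j}$. It therefore suffices to prove
\begin{equation}\label{Goal}
\norm{k^1_x}_{L^1(dr\,d\omega)}\lesssim\A_x(W_1)\tnorm{\chi_1},\qquad
I_1+I_2\lesssim\A_x(W_1)\A_x(W_2)\tnorm{\chi_1}\tnorm{\chi_2},
\end{equation}
where, with $y=x-r\ell(\omega)$,
\begin{align*}
I_1&=\int\frac{\abs{k^1_x(r,\omega)}\abs{k^2_x(r',\omega')}}{\abs{\omega-\omega'}}\,dr'\,d\omega'\,dr\,d\omega,\\
I_2&=\int\frac{\abs{k^1_x(r,\omega)}\abs{k^2_y(r',\omega')}}{\abs{\omega-\omega'}}\,dr'\,d\omega'\,dr\,d\omega.
\end{align*}
The first bound in \eqref{Goal} handles the terms which are linear in the data.

By Duhamel's formula and the triangle inequality, we may assume that $\chi_j$ vanishes before some time and solves $\D\chi_j=iV\beta\chi_j$ afterwards. We normalize so that its flow lines which meet $J^-(x)$ after that time have total mass one. Call their measure $\mu_j$, and write $a_j=a_{W_j}$.

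For $B\subset C_y$ let $F_j(B)=\int_B\abs{r\Pi_+\chi_j}^2dr\,d\omega$. Let $F_{j,R}=F_j(C_x\cap\{R\le r<2R\})$. By \eqref{ConeFlux}, $\sum_RF_{j,R}\le1$. If $B$ is contained in a box with parameters $(R,\theta)$, then Cauchy-Schwarz gives
\begin{equation}\label{BoxCS}
\int_B\abs{k^j_y}\,dr\,d\omega\le R^{-1/2}a_j(R\theta)F_j(B)^{1/2}.
\end{equation}
Taking $\theta=2$ and summing in $R$ proves the first bound in \eqref{Goal}.

In $I_1$ and $I_2$ we decompose dyadically:
\begin{equation}\label{Dyadic}
R\le r<2R,\qquad R'\le r'<2R',\qquad\theta/2<\abs{\omega-\omega'}\le\theta.
\end{equation}
We use $\lambda=R\theta$, $\lambda'=R'\theta$ and $\theta$ as summation variables. Note that $\theta(RR')^{1/2}=(\lambda\lambda')^{1/2}$.

\subsection{Estimate for $I_1$}
Cover $\mathbb S^2$ by caps of radius $\theta$ with bounded overlap. Each cap interacts with $O(1)$ others. Apply \eqref{BoxCS} to both factors, and sum over the caps by Cauchy-Schwarz. This gives
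$$
I_1\lesssim\sum_{\lambda,\lambda'}\frac{a_1(\lambda)a_2(\lambda')}{(\lambda\lambda')^{1/2}}\sum_\theta F_{1,\lambda/\theta}^{1/2}F_{2,\lambda'/\theta}^{1/2}\le\A_x(W_1)\A_x(W_2).
$$

\subsection{Estimate for $I_2$}
Now the second cone moves with $y$. Let $B_y^\theta\subset C_y$ be the set of $(r',\omega')$ satisfying \eqref{Dyadic}. Apply \eqref{BoxCS} on $B_y^\theta$, and then Cauchy-Schwarz in $y$:
$$
I_2\lesssim\sum_{\lambda,\lambda'}\frac{a_2(\lambda')}{(\lambda\lambda')^{1/2}}\sum_\theta F_{1,\lambda/\theta}^{1/2}
\Bigl(\int_{R\le r<2R}\abs{W_1(y)}^2F_2(B_y^\theta)\,dm_x(y)\Bigr)^{1/2}.
$$
By Cauchy-Schwarz in $\theta$, it remains to show, for fixed $\lambda$ and $\lambda'$, that
\begin{equation}\label{Crossing}
\sum_\theta\int_{R\le r<2R}\abs{W_1(y)}^2F_2(B_y^\theta)\,dm_x(y)\lesssim a_1(\lambda)^2.
\end{equation}
By \eqref{ConeFlux}, $F_2(B_y^\theta)$ is at most the $\mu_2$-measure of the flow lines which meet $B_y^\theta$. So \eqref{Crossing} follows from Fubini's theorem and the next lemma.

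\begin{lemma}
Fix $\lambda,\lambda'$ and a causal curve $\gamma$. Consider the pairs $(\theta,y)$, with $y\in C_x\cap\{R\le r<2R\}$, for which $\gamma$ meets $B_y^\theta$. Only $O(1)$ values of $\theta$ occur, and the points $y$ lie in $O(1)$ boxes of size $\lambda$ with vertex $x$.
\end{lemma}

\begin{proof}
If $z\in\gamma\cap B_y^\theta$, then
$$
v=x-z=r\ell(\omega)+r'\ell(\omega'),\qquad[v]^2=rr'\abs{\omega-\omega'}^2\sim\lambda\lambda'.
$$
Fix one such configuration and mark its data by tildes. Then $[v]\sim[\tilde v]$, and one of $\pm(v-\tilde v)$ is future causal. It follows that
\begin{equation}\label{Comparable}
n\cdot v\sim n\cdot\tilde v\qquad\text{for all future causal $n$}.
\end{equation}
Indeed, suppose that $v-\tilde v$ is future causal, and work in the rest frame of $v$. The two numbers $\tilde v^0\pm\abs{\tilde{\mathbf v}}$ are at most $[v]$, and their product is comparable to $[v]^2$. So both are comparable to $[v]$, which gives \eqref{Comparable}.

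With $n=(1,0)$ in \eqref{Comparable} we get $(\lambda+\lambda')/\theta\sim(\lambda+\lambda')/\tilde\theta$, so $\theta\sim\tilde\theta$. With $n=\ell(\omega)$ we get
$$
\tilde r'\abs{\omega-\tilde\omega'}^2\le2\ell(\omega)\cdot\tilde v\lesssim\ell(\omega)\cdot v\lesssim R'\theta^2.
$$
Since $\tilde r'\sim R'$, the direction $\omega$ is within $O(\theta)$ of the fixed direction $\tilde\omega'$.
\end{proof}

This completes the proof of Theorem \ref{BilinearThm}.

\section{Estimates for the scalar field}\label{Scalar}

\subsection{The pointwise bound}
We return to the solution of \eqref{Reduced}.

\begin{lemma}\label{Pointwise}
There is an absolute constant $\varepsilon_0>0$, and there are constants $c,L>0$ depending on $Q$ and $H_0$ depending on the data, the masses and $T$, such that the following holds for $0\le x^0<T$.
\begin{enumerate}
\item[(a)] If $Q_x\le\varepsilon_0$, then $\abs V\le H_0$ on $J^-(x)$.
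\item[(b)] If $H=\abs{V(x)}=\sup_{J^-(x)}\abs V\ge H_0$, then $\norm V_{L^2(B,m_y)}\ge c$ for some box $B$ with vertex $y\in J^-(x)$ and size $\lambda$ satisfying $L^{-1}\le H\lambda\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may replace $x$ by a maximum point of $\abs V$ in $J^-(x)$. So in both parts $H=\abs{V(x)}$ is this maximum. By Theorem \ref{BilinearThm} and \eqref{Reduced},
\begin{equation}\label{Master}
H\lesssim Q_x\A_x(V)^2+T^2\norm{\psi(0)}_{L^\infty}^2+C_0.
\end{equation}

Clearly $a_V(\lambda)\lesssim H\lambda$, and $a_V(\lambda)=0$ for $\lambda>2T$. By \eqref{Weak},
$$
m_y\{\abs V>h\}\lesssim Q_x^2h^{-2}\qquad\text{for $h\ge2C_0$ and $y\in J^-(x)$}.
$$
Integrate the distribution function from $h=2C_0+1/\lambda$ to $H$. This gives
$$
a_V(\lambda)^2\lesssim(1+C_0\lambda)^2+Q_x^2\log(2+H\lambda).
$$
Consequently, for every $L\ge1$,
\begin{equation}\label{Tails}
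\sum_{H\lambda\notin(L^{-1},L)}\lambda^{-1/2}a_V(\lambda)\lesssim(1+Q_x)L^{-1/4}H^{1/2}+C_0T^{1/2}.
\end{equation}

With $L=1$, we can absorb the term containing $H$ on the right of \eqref{Master} if $Q_x$ is small. This proves (a). In (b), \eqref{Master} gives $Q\A_x(V)^2\gtrsim H$ for large $H$. For $L$ large in terms of $Q$, the terms in \eqref{Tails} make up at most half of $\A_x(V)$. So one of the remaining $O(\log L)$ terms has $a_V(\lambda)\ge2c$.
\end{proof}

\subsection{Proof of Theorem \ref{Criterion}}
Suppose that $V$ is bounded on $\Cone$. The equation $\D\chi=i1_\Cone V\beta\chi$ with data $\psi(0)$ has a solution in $C([0,T];L^2)$, and it equals $\psi$ on $\Cone$. So the charge in the time slices of $\Cone$ tends to zero. At some time $t_0<T$, a ball slightly larger than the slice then contains charge at most $\varepsilon_0$. Lemma \ref{Pointwise}(a), with initial time $t_0$, shows that $x_*$ is not singular.

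Suppose next that there is no singular point. Lemma \ref{Pointwise}(a) bounds $V$ for large $\abs{\mathbf x}$, so $V$ is bounded on $[0,T)\times\R^3$ by compactness. We show by induction that $\norm{\nabla^kV}_{L^\infty}$ and $\tnorm{\nabla^k\psi}$ remain bounded as $t\to T$, where the latter norm is now taken over all of $\R^3$. This holds for $k=0$.

Assume it for all orders below $k$. For $t>T-\delta$, let $X$ be the supremum of $\abs{\nabla^kV}$ over $[T-\delta,t]\times\R^3$. Below, $C$ is independent of $\delta$ and $t$, and $C_\delta$ is independent of $t$. Differentiating the Dirac equation gives
$$
\tnorm{\nabla^k\psi}\le C_\delta+C\delta X.
$$
A box of size greater than $2\delta$ lies before time $T-\delta$. Hence
$$
\A_x(\nabla^kV)\le C_\delta+C\delta^{1/2}X\qquad(x^0\le t).
$$
By the Leibniz rule and Theorem \ref{BilinearThm}, $\abs{\nabla^k\square^{-1}\rho}\le C_\delta+C\delta^{1/2}X$. Now $\phi$ is the sum of a smooth free wave and $\square^{-1}(\rho-m^2\phi)$. The mass term contributes at most $C_\delta+C\delta^2X$ to $\nabla^k\phi$. So $X\le C_\delta+C\delta^{1/2}X$, and choosing $\delta$ small closes the induction.

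Thus $\psi$ is bounded in every $H^k$. By the energy inequality, so are $\phi$ and $\partial_t\phi$. This contradicts the maximality of $T$.

\section{Proof of the concentration theorem}\label{ConcProof}

\subsection{A compactness lemma}
Lemma \ref{Pointwise} bounds $V$ from below on a piece of a cone. We must show that this cannot be caused by a spinor which converges weakly to zero. The following lemma is a form of compensated compactness \cite{Tartar} which also controls traces on cones.

\begin{lemma}\label{Compact}
Let $\nu$ be Lebesgue measure on a compact set $Z\subset\R^{1+3}$, or the measure $m_0$ on a compact set $Z\subset C_0\setminus\{0\}$. Let $\chi_n$ be smooth spinors which vanish before a fixed time. Suppose that $\chi_n\rightharpoonup0$ and that $\D\chi_n$ is bounded in $L^2(J^-(Z))$. Then
$$
\square^{-1}\ip{\beta\chi_n}{\chi_n}\to0\qquad\text{in $L^1(\nu)$}.
$$
\end{lemma}

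\begin{proof}
Use the notation \eqref{ConeFields} for $\chi_n$. Choose $R$ such that $\chi_n=0$ on $C_x\cap\{r\ge R\}$ for all $x\in Z$. For $F\ge0$ we have
\begin{equation}\label{Averaging}
\int_Z\int_0^{2R}\!\!\int F(x-r\ell(\omega))\,r^{1/2}\,d\omega\,dr\,d\nu(x)\lesssim\int_{J^-(Z)}F.
\end{equation}
This is clear for Lebesgue measure. For $m_0$ it follows from \eqref{TwoCones}, because the average of $r^{-1/2}$ over $[v_-,v_+]$ is $O((v^0)^{-1/2})$, and $v^0\gtrsim1$ on $J^-(Z)$.

By \eqref{Averaging}, the functions $k_x$, $G_x$ and $b_x$ are bounded in
$$
\mathcal H=L^2(Z\times[0,2R]\times\mathbb S^2;\,d\nu\,dr\,d\omega).
$$
In \eqref{StarTriangle} we now have $\bar b_x=0$, and $g_x(r)=\bar g_x$ for $r\ge R$. Hence the $L^1(\nu)$ norm in question is $\lesssim\norm k_{\mathcal H}\norm g_{\mathcal H}$. It remains to show that $g\to0$ in $\mathcal H$.

Since $Kg=b+G$ is bounded in $\mathcal H$, it suffices to show that $(g_x(r),Y)\to0$ in $L^2(d\nu\,dr)$ for each eigenfunction $Y$ of $K$. By Cauchy-Schwarz and \eqref{Averaging}, the part $r'<\varepsilon$ of the integral defining $g$ is $O(\varepsilon^{1/4})$ in $\mathcal H$. For the rest, we use the divergence theorem in the form
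$$
2\int\ip{f_x}{r\zeta}\,dr\,d\omega=\int_{J^-(x)}\bigl(\ip{\D\chi_n}{\zeta}+\ip{\chi_n}{\D\zeta}\bigr).
$$
With $\zeta=\chi_n$, it shows that $f_x$ is bounded in $L^2(dr\,d\omega)$, uniformly in $x\in Z$. With $\zeta$ smooth and fixed, it shows that $f_x\rightharpoonup0$ for each $x$, because $\D\chi_n\rightharpoonup0$ in $L^2(I^-(x))$. So the part $r'\ge\varepsilon$ tends to zero by dominated convergence.
\end{proof}

\subsection{Proof of (i) and (ii)}
Let $B_n$ be the box given by Lemma \ref{Pointwise}(b) at $x_n$, with vertex $y_n$ and parameters $R_n,\theta_n,\omega_n$. Its points are $y_n-r\ell(\omega)$, where
$$
r(1+\omega\cdot\omega_n)\lesssim R_n,\qquad r(1-\omega\cdot\omega_n)\lesssim R_n\theta_n^2.
$$
If $\theta_n\le1$, the first quantity is comparable to $R_n$. Let $\Lambda_n^{-1}$ be the boost which multiplies these two null components by $\theta_n$ and $\theta_n^{-1}$, respectively. If $\theta_n=2$, let $\Lambda_n=I$.

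Since $H_nR_n\theta_n\sim1$, we have $r\sim1$ on $S_n^{-1}B_n\subset C_0$. The norm of $V$ in $L^2(B_n,m_{y_n})$ is invariant under rescaling, and $\abs{V_n}\le1$ on $J^-(0)$. This gives (ii).

In particular, $B_n$ contains a point of $\Cone$ where $\abs V\gtrsim H_n$. These points tend to $x_*$, since $V$ is locally bounded on $\Cone$. Hence $y_n\to x_*$ and $R_n\to0$. As $H_n^{-1}\norm{\Lambda_n}\lesssim R_n$, we get (i).

\subsection{Proof of (iii)}
The charge of $\psi_n$ on each time slice of $S_n^{-1}\Cone$ is at most $Q$. So along a subsequence $\psi_n\rightharpoonup\psi_\infty$ in $L^2_{\mathrm{loc}}(\Omega)$, and $\D\psi_n$ is bounded in the same space. Put $\rho_\infty=\ip{\beta\psi_\infty}{\psi_\infty}$.

Let $Z\subset\Omega$ be compact. Let $\eta(t)\in[0,1]$ be smooth, equal to $1$ for $t\ge-R$ and to $0$ for $t\le-R-1$. We integrate \eqref{Far} over a family of time-translated cones which sweeps $Z$. Together with \eqref{Reduced}, this gives
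\begin{equation}\label{Truncation}
\limsup_{n\to\infty}\norm{V_n-\square^{-1}(\eta^2\rho_n)}_{L^1(Z)}\lesssim R^{-1/2}.
\end{equation}
With $\chi_n=\eta(\psi_n-\psi_\infty)$, write
$$
\eta^2(\rho_n-\rho_\infty)=2\re\ip{\beta\eta\psi_\infty}{\chi_n}+\ip{\beta\chi_n}{\chi_n}.
$$

We claim that $\square^{-1}$ of each term on the right tends to zero in $L^1(Z)$. Locally, $\square^{-1}$ is bounded on $L^1$ and compact on $L^2$. For the first term it is therefore enough to split $\psi_\infty$ into a bounded part and a part which is small in $L^2$. For the second term, mollify $\chi_n$ with an error $o(1)$ in $L^2$ and apply Lemma \ref{Compact}.

Thus $V_n$ is Cauchy in $L^1_{\mathrm{loc}}(\Omega)$, with limit
$$
\phi_\infty=\lim_{R\to\infty}\square^{-1}(\eta^2\rho_\infty),\qquad\abs{\phi_\infty}\le2.
$$
Applying $\square$ shows that $\rho_n\to\rho_\infty$ as distributions. By lower semicontinuity, $\abs{\rho_\infty}$ inherits the integrated form of \eqref{Far}. So $\square^{-1}\rho_\infty$ converges absolutely almost everywhere and equals $\phi_\infty$. The Dirac equation passes to the limit because $V_n$ is bounded and converges strongly. This proves \eqref{Massless}.

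Finally, suppose that $\psi_\infty=0$. Take $Z=C_0\cap\{L^{-1}\le r\le L\}$ and $\nu=m_0$. Since $\abs{V_n}\le1$ on $J^-(0)$, Lemma \ref{Compact} applies to $\eta\psi_n$. Hence $\square^{-1}(\eta^2\rho_n)\to0$ in $L^1(\nu)$. By \eqref{Far}, the bound \eqref{Truncation} also holds in $L^1(\nu)$. Letting $R\to\infty$, we get $V_n\to0$ in $L^1(\nu)$, which contradicts (ii). This proves Theorem \ref{Concentration}.

\section{Absence of radiation}\label{Radiation}

\subsection{End of the proof of Theorem \ref{Bubbling}}
Let $S_n$ and $\Omega$ be as in section \ref{Construction}. Let $\xi$ be a smooth solution of $\D\xi=0$ whose data at some time have compact support $Z\subset\Omega$. We prove that
\begin{equation}\label{NoRadiation}
\abs{\ip{\psi_\infty(t)}{\xi(t)}_{L^2}}\lesssim_\xi\abs t^{-1/10}
\end{equation}
for large negative $t$, and in case (a) also for large positive $t$. Density then gives the statement in (a).

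Integrate the identity
$$
\partial_\mu\ip{\alpha^\mu\psi_n}{\xi}=\ip{iV_n\beta\psi_n}{\xi}
$$
over the part of $S_n^{-1}\Cone$ which lies before time $t$ if $t<0$, and after time $t$ if $t>0$. This expresses $\ip{\psi_n(t)}{\xi(t)}_{L^2}$ as a boundary term plus a volume integral. We split the latter according to $V=\square^{-1}\rho+V_0$.

The boundary term and the term with $V_0$ tend to zero as $n\to\infty$. To see this, return to the original coordinates. There $\xi$ becomes a free wave $\xi_n$ of fixed charge, with data on the set $S_nZ$, which shrinks to $x_*$. By Huygens' principle, for each $t'<T$ the support of $\xi_n(t')$ shrinks to the sphere $\abs{\mathbf x-\mathbf x_*}=T-t'$. Hence
$$
\epsilon_n(t')\equiv\norm{\psi(t')}_{L^2(\supp\xi_n(t'))}\to0.
$$
The term with $V_0$ is $\lesssim C_0\int_0^T\epsilon_n(t')\,dt'$, which tends to zero by dominated convergence. For $t<0$ the boundary term is on the base, and it is $\lesssim\epsilon_n(0)$. For $t>0$ it is on a part of the mantle which shrinks to $x_*$, and it tends to zero by \eqref{Flux}. The vertex contributes nothing, since each $\xi_n$ is bounded.

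It remains to estimate the term with $\square^{-1}\rho_n$ on the sets $E_R=\supp\xi\cap\{R\le\pm t\le2R\}$. On $E_R$ we have $\abs{\mathbf z}=\abs t+O(1)$, so $E_R$ has volume $O(R^3)$. By \eqref{Lp} and H\"older's inequality,
$$
\norm{\square^{-1}\rho_n}_{L^2(E_R)}\lesssim R^{3/10}R^{3/5}=R^{9/10}.
$$
Write $\xi=(\partial_t-\alpha\cdot\nabla)u$, where $u$ is a free wave with smooth compactly supported data, and put $\omega=\mathbf z/\abs{\mathbf z}$. The usual decay estimates $\partial u=O(R^{-1})$ and $\nabla u=\mp\omega\,\partial_tu+O(R^{-2})$ give
$$
\abs\xi\lesssim R^{-1},\qquad\abs{\Pi_\mp\xi}\lesssim R^{-2}\qquad\text{on $E_R$}.
$$
The flux through the cones $\abs t-\abs{\mathbf z}=\text{const}$ gives $\norm{\Pi_\mp\psi_n}_{L^2(E_R)}\lesssim1$. The charge gives $\norm{\psi_n}_{L^2(E_R)}\lesssim R^{1/2}$. Since $\beta$ exchanges $\Pi_+$ and $\Pi_-$,
$$
\norm{\ip{\beta\psi_n}{\xi}}_{L^2(E_R)}\lesssim R^{-1}.
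$$
So $E_R$ contributes $O(R^{-1/10})$, uniformly in $n$.

Sum over dyadic $R\gtrsim\abs t$ and let $n\to\infty$. This gives \eqref{NoRadiation} for almost every $t$. It holds for all large $\abs t$, because the left side is continuous in $t$ by \eqref{Massless}. The proof of Theorem \ref{Bubbling} is complete.

\subsection{Static solutions}
For equivariant wave maps the bubble is a harmonic map \cite{Struwe}. The corresponding objects do not exist here.

\begin{lemma}\label{Static}
No bubble on $\R^{1+3}$ is independent of $t$.
\end{lemma}

\begin{proof}
Suppose that $(\psi,\phi)$ is such a bubble. Then $-i\alpha\cdot\nabla\psi=\phi\beta\psi$, so $\psi\in H^1$ and $\rho\in L^1\cap L^3$. Moreover, $\phi$ is the Newtonian potential of $\rho$. Put $E=\ip{-i\alpha\cdot\nabla\psi}{\psi}_{L^2}$. Pairing the equation with $\psi$ gives $E=\int\phi\rho$.

Now let $\mathbf X=\eta(\mathbf x/R)\mathbf x$, where $\eta$ is a cutoff equal to $1$ near the origin. Pair the equation with $\mathbf X\cdot\nabla\psi+\frac12(\operatorname{div}\mathbf X)\psi$ and let $R\to\infty$. This gives
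$$
E=-\lim_{R\to\infty}\int(\mathbf X\cdot\nabla\phi)\rho=\frac12\int\phi\rho.
$$
In the last step we symmetrized the double integral, and used dominated convergence with the majorant $C\abs{\rho(\mathbf x)\rho(\mathbf y)}/\abs{\mathbf x-\mathbf y}$. Hence $\int\abs{\nabla\phi}^2=\int\phi\rho=0$. So $\phi=0$, and then $\psi=0$.
\end{proof}

\section{Proof of Lemma \ref{UC}}\label{UCProof}

It suffices to show that $\psi=0$ for $s<\delta/2$, whenever $\delta<s_1$ is small in terms of $\norm V_{L^\infty}$. The argument can then be repeated.

Let $\eta(s)$ be smooth, equal to $1$ for $s\le\delta/2$ and to $0$ for $s\ge\delta$. For large $\kappa$, set
$$
\varphi(s)=\kappa\Bigl(2s-\frac{s^2}{2\delta}\Bigr),\qquad u_\pm=\eta\,e^{w-\varphi}\psi_\pm.
$$
On $[0,\delta]$ we have $\kappa\le\varphi'\le2\kappa$ and $\varphi''=-\kappa/\delta$. The functions $u_\pm$ are in $L^2$ and are supported in $0\le s\le\delta$. By \eqref{NullDirac},
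\begin{align*}
2(\partial_s+\varphi')u_++Du_-&=f_1\equiv iV\beta u_-+2\eta'e^{w-\varphi}\psi_+,\\
2(\partial_w-1)u_-+Du_+&=f_2\equiv iV\beta u_+.
\end{align*}

Take the Fourier transform in $(w,z')$, with dual variables $(p,\zeta)$, and put
$$
a=\frac{\abs\zeta^2}{4(1+p^2)}.
$$
The second equation gives
\begin{equation}\label{Minus}
\widehat u_-=\frac{i(\alpha\cdot\zeta)\widehat u_+-\widehat f_2}{2(1-ip)},\qquad
\abs{\widehat u_-}\le a^{1/2}\abs{\widehat u_+}+|\widehat f_2|.
\end{equation}
The first then becomes
$$
(\partial_s-iap)\widehat u_++(\varphi'-a)\widehat u_+=F,\qquad\abs F\le|\widehat f_1|+a^{1/2}|\widehat f_2|.
$$
For almost every $(p,\zeta)$, the function $\widehat u_+$ is therefore in $H^1(\R_s)$, with compact support. Expand the square and integrate the cross term by parts. With norms in $L^2(\R_s)$,
$$
\norm F^2\ge\norm{(\varphi'-a)\widehat u_+}^2+\frac\kappa\delta\norm{\widehat u_+}^2.
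$$

We use the second term when $a\le4\kappa$, and the first when $a>4\kappa$. In both cases,
$$
(\kappa+a)^{1/2}\norm{\widehat u_+}\lesssim(\delta^{1/2}+\kappa^{-1/2})\bigl(\|\widehat f_1\|+\kappa^{1/2}\|\widehat f_2\|\bigr).
$$
With \eqref{Minus} and Plancherel's theorem, this yields the Carleman estimate
$$
\kappa^{1/2}\norm{u_+}_{L^2}+\norm{u_-}_{L^2}\lesssim(\delta^{1/2}+\kappa^{-1/2})\bigl(\norm{f_1}_{L^2}+\kappa^{1/2}\norm{f_2}_{L^2}\bigr).
$$

The potential contributes $\norm V_{L^\infty}(\norm{u_-}_{L^2}+\kappa^{1/2}\norm{u_+}_{L^2})$ to the last parenthesis. It can be absorbed when $\delta$ is small and $\kappa$ is large. Since $\varphi$ is increasing on $[0,\delta]$ and $\eta'$ is supported in $s\ge\delta/2$, we are left with
$$
\kappa^{1/2}\norm{e^w\psi_+}_{L^2(s<\delta/2)}\le C_\delta\norm{e^w\psi_+}_{L^2}.
$$
Letting $\kappa\to\infty$ gives $\psi_+=0$ for $s<\delta/2$. By \eqref{Minus}, $\psi_-=0$ there as well.

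\end{document}
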